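# Chaos in interacting communities beyond the mean-field limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two Ising communities with symmetric bilinear couplings, updated at alternate times, have been found numerically to be chaotic in the mean-field limit. We ask whether this chaos survives when each agent has a bounded number of neighbors, and prove that the answer depends on the geometry. On Bethe lattices of large but fixed degree, every mean-field regime of positive entropy survives, with almost no loss of entropy and almost the same Lyapunov exponent. This includes the couplings at which chaos was first reported. If the communities are divided into blocks, the model can imitate any smooth map, and is chaotic for an open set of couplings and of initial magnetizations. On finite-dimensional lattices, by contrast, sensitivity to the initial magnetizations grows at most polynomially in time. Consequences for finite random networks are discussed.

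***Introduction and Model Formulation.*** A system of many noisy units can have order parameters that move deterministically and chaotically. Such collective chaos has mostly been studied under global coupling [1,2]. A very simple example is due to Ostilli and Figueiredo [3], who considered two Ising communities that take turns in updating their spins. They derived the mean-field map and found, numerically, bifurcation cascades and positive Lyapunov exponents [3,4]. Both papers leave open whether the chaos persists beyond the mean-field limit.

Earlier work on sparse systems does not settle this question. In directed, strongly diluted networks the inputs of a unit are independent, so the order parameters obey a closed map [5], which can be chaotic for non-monotonic units [6]. Non-monotonic opinion rules have also been simulated on small-world networks [7]. Durrett and Remenik [8] proved convergence to a chaotic map for an epidemic on sparse graphs, but their dispersal range grows with the system size. With symmetric couplings and bounded degrees, each spin feels its own past through its neighbors, and the exact equations involve whole histories [9–11]. For lattices, there are physical arguments against collective chaos [12].

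In this Letter we prove three results for the microscopic model of [3]:

*i)* mean-field chaos persists on Bethe lattices of large fixed degree;

*ii)* communities with an internal structure can have a chaotic attractor with no windows of stability;

*iii)* in finite dimensions the magnetizations have no positive Lyapunov exponent.

The main tool is a comparison with the mean-field map that is uniform in time and also controls derivatives. No simulations are used.

Each agent $i$ carries a spin $\sigma_i=\pm1$ and belongs to community 1 or 2. We allow each community to be a finite union of blocks, labeled by $k\in K=K_1\cup K_2$. The blocks have positive rational relative sizes $\rho_k$. We fix positive rationals $\nu_{kl}$ with $\rho_k\nu_{kl}=\rho_l\nu_{lk}$, and an integer $d$ that makes every $d\nu_{kl}$ an integer. The *Bethe lattice* is the tree in which each agent of block $k$ has $d\nu_{kl}$ neighbors in block $l$. The homogeneous communities of [3] have one block each.

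There are only three couplings, $J^{(1,1)}$, $J^{(1,2)}=J^{(2,1)}$ and $J^{(2,2)}$. A link $ij$ between communities $a$ and $b$ has weight $J_{ij}=\beta J^{(a,b)}/d$, and $J_{ij}=0$ if there is no link. At each step one community is active. Its spins are redrawn independently with probabilities

$$
w(\sigma_i\to\sigma_i')=\frac{1+\sigma_i'\tanh\phi_i}{2},\qquad \phi_i=\sum_jJ_{ij}\sigma_j, \tag{1}
$$

while the other spins stay fixed. A *sweep* is a step of community 2 followed by a step of community 1. This is the dynamics of [3] with $\alpha=1$, started at an odd time.

The initial spins are independent, with mean $x_k$ in block $k$. The order parameter $m_n(x)\in[-1,1]^K$ is the vector of mean spins after $n$ sweeps. It is a polynomial in $x$. We measure chaos by

$$
\lambda(x)=\limsup_{n\to\infty}\frac1n\log\Big\|\frac{\partial m_n}{\partial x}\Big\|,\qquad
h(E)=\sup_{\epsilon>0}\limsup_{n\to\infty}\frac1n\log N_E(n,\epsilon). \tag{2}
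$$

Here $E$ is a set of initial conditions. The number $N_E(n,\epsilon)$ is the size of its largest subset in which any two trajectories differ by more than $\epsilon$ at some sweep up to $n$.

***The mean-field limit.*** Put $W_{kl}=\beta J^{(a,b)}\nu_{kl}$ for $k\in K_a$, $l\in K_b$. Let $F_a$ replace $m_k$ by $\tanh (Wm)_k$ for $k\in K_a$ and leave the other components unchanged. The mean-field map is $F=F_1\circ F_2$.

The chaotic trajectory displayed in [3] has homogeneous communities, $\nu_{kl}=1$, and

$$
J^{(1,1)}=-1,\quad J^{(1,2)}=1,\quad J^{(2,2)}=0.01,\quad \beta=4.5. \tag{3}
$$

We first prove that at these values the topological entropy satisfies

$$
h_{\rm top}(F)\ge\tfrac12\log2>\tfrac13. \tag{4}
$$

Write $F(X,Y)=(X',Y')$ and $F^2(X,Y)=(X'',Y'')$, so that

$$
Y'=\tanh(4.5X+0.045Y),\qquad X'=\tanh\big(4.5(Y'-X)\big).
$$

Let $\mathcal R=[0.05,0.78]\times[0.99,1]$. For $Y\in[0.99,1]$, monotonicity of $\tanh$ gives:

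| $X$ | argument of $Y'$ | $Y'-X$ | $X'$ |
|---|---|---|---|
| $0.05$ | $[0.26955,\,0.27]$ | $[0.213,\,0.214]$ | $[0.74,\,0.75]$ |
| $0.30$ | $\ge1.39455$ | $\ge0.584$ | $\ge0.9896$ |
| $0.78$ | $\ge3.51$ | $[0.218,\,0.22]$ | $[0.75,\,0.758]$ |

Since $Y'-X$ is concave in $X$ on $\mathcal R$, we have $X'\ge0.74$ throughout $\mathcal R$. Hence $Y''\ge\tanh3.33>0.997$. On both vertical sides of $\mathcal R$ we get $X''\ge\tanh(4.5\times0.239)>0.79$. At $X=0.3$ we get $X''\le4.5\times0.0104<0.05$.

Thus any curve in $\mathcal R$ joining the vertical sides contains two arcs, one on each side of $X=0.3$, that $F^2$ maps to curves of the same kind. The compact set $\mathcal R\cap F^{-2}(\mathcal R)$ stays a positive distance from $X=0.3$. So $F^2$ has $2^n$ uniformly separated orbits of length $n$, which proves (4).

***The Bethe lattice.*** Convergence to $F$ at fixed times as $d\to\infty$ says nothing about (2), because chaos amplifies every error. We need estimates that hold for all times at fixed $d$.

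Call a family of bounded random variables $(\xi_j)$ *local* if its law is invariant under block-preserving automorphisms of the tree, and variables far enough apart are independent. The spins at any given time are local. The following is a version of the spectral bound for local processes on trees [13]. Its constant does not depend on the range of dependence.

**Lemma.** *Let $\xi$ be local, let $i$ lie in block $k$, and let $\bar\xi$ be the average of $\xi_j$ over the neighbors $j$ of $i$ in block $l$. The standard deviations satisfy*

$$
{\rm sd}(\bar\xi)\le\big[(d\nu_{kl})^{-1/2}+(d\nu_{lk})^{-1/2}\big]\,{\rm sd}(\xi_j).
$$

*Proof.* Put $a=d\nu_{kl}$ and $b=d\nu_{lk}$. Keep only the links between blocks $k$ and $l$, and take the component of $i$. Let $V$ and $V'$ be its vertices at odd and even distance from $i$. They have degrees $b$ and $a$, respectively.

Let $B:\ell^2(V)\to\ell^2(V')$ be the adjacency operator. Root the component at $i$, and split $B$ into links from $V'$ to children and links from $V'$ to parents. The first part has rows with disjoint supports, and the second has columns with disjoint supports. Hence $\|B\|\le\sqrt a+\sqrt b$.

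The covariance matrix $\Sigma$ of $\xi$ on $V$ has finite range and depends only on distance. The matrix $(B^TB)^r$ also depends only on distance, and has range exactly $2r$. By induction on the range, $\Sigma$ is a polynomial in $B^TB$. Therefore $\Sigma(\|B\|^2-B^TB)$ is a product of commuting positive operators, and its diagonal is nonnegative. With $c_0,c_2$ the covariances at distances 0 and 2, this says

$$
b\,c_0+b(a-1)c_2\le\|B\|^2c_0.
$$

The left side equals $ab\,{\rm Var}(\bar\xi)$. ∎

**Proposition.** *Fix the blocks, reference couplings with mean-field map $F$, an integer $p\ge1$ and $\epsilon>0$. Put $G=F^p$. The following holds for all large $d$ and all couplings in a neighborhood of the reference ones that does not depend on $d$. For any $x\in[-1,1]^K$ and any direction $v$, let $M_n=m_{pn}(x)$ and $u_n=\partial_vM_n$. There are numbers $s_n\ge0$, with $s_0=0$, such that for every $n$*

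$$
|M_{n+1}-G(M_n)|\le\epsilon, \tag{5}
$$

$$
|u_{n+1}-DG(M_n)u_n|+s_{n+1}\le\epsilon\,(|u_n|+s_n). \tag{6}
$$

*Between sweeps $pn$ and $p(n+1)$, $|\partial_vm|$ is at most a constant times $|u_n|+s_n$.*

The single number $s_n$ thus bounds the effect of the whole history on the response.

*Proof.* We use the maximum norm. Constants $C$ are independent of $d$, time, $x$ and $v$, and locally uniform in the couplings. Note that $|J_{ij}|\le C/d$, $\sum_j|J_{ij}|\le C$ and $\sum_jJ_{ij}^2\le C/d$.

Consider one step $\sigma\to\sigma'$, and let $m$ be the mean of $\sigma$. For $i$ in block $k$, the Lemma gives

$$
\|\phi_i-(Wm)_k\|_{L^2}\le Cd^{-1/2}. \tag{7}
$$

The new mean is therefore within $Cd^{-1/2}$ of $F_a(m)$, where $a$ is the active community. Composing $2p$ steps gives (5).

Discrete spins cannot be differentiated along a realization, so we construct a substitute. For a function $f$ of finitely many spins, put

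$$
\partial_jf=\tfrac12\big(f|_{\sigma_j=1}-f|_{\sigma_j=-1}\big).
$$

We claim that at each time there is a local family $\psi_j$, determined by the history up to that time, such that for all $f$

$$
\partial_v\,\mathbb Ef(\sigma)=\sum_j\mathbb E\big[\psi_j\,\partial_jf(\sigma)\big]. \tag{8}
$$

Initially this is the Margulis–Russo formula for a product measure, with $\psi_j=v_k$ in block $k$.

For the inductive step, let $\tilde f(y)$ be the expectation of $f$ for independent spins with means $y_i$. It is multilinear, and $\partial\tilde f/\partial y_i$ is the expectation of $\partial_if$. We have

$$
Pf(\sigma):=\mathbb E[f(\sigma')\mid\sigma]=\tilde f(y),
$$

where $y_i=\tanh\phi_i$ for active $i$ and $y_i=\sigma_i$ otherwise.

Flipping $\sigma_j$ changes $y_i$ at each active neighbor $i$ of $j$. We interpolate this change, and introduce the corresponding likelihood ratio:

$$
y_i^\theta=\tanh(\phi_i-2\theta J_{ij}\sigma_j),\qquad
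R_j^\theta=\prod_{i\sim j,\ i\ {\rm active}}\frac{1+\sigma_i'y_i^\theta}{1+\sigma_i'y_i},\qquad 0\le\theta\le1.
$$

Differentiate $\tilde f$ along this path and then, if $j$ is inactive, flip $y_j$ as well. This gives the exact identity

$$
\begin{aligned}
\partial_jPf(\sigma)={}&\sum_{i\ {\rm active}}J_{ij}\int_0^1{\rm sech}^2(\phi_i-2\theta J_{ij}\sigma_j)\,\mathbb E[R_j^\theta\,\partial_if(\sigma')\mid\sigma]\,{\rm d}\theta\\
&+\mathbf 1_{\{j\ {\rm inactive}\}}\,\mathbb E[R_j^1\,\partial_jf(\sigma')\mid\sigma].
\end{aligned}
$$

Applying (8) to $Pf$, we obtain (8) at the next time, with

$$
\psi_i'=\begin{cases}\displaystyle\sum_jJ_{ij}\psi_j\int_0^1{\rm sech}^2(\phi_i-2\theta J_{ij}\sigma_j)\,R_j^\theta\,{\rm d}\theta,& i\ \text{active},\\[2mm] \psi_iR_i^1,& i\ \text{inactive}.\end{cases} \tag{9}
$$

This family is again local, so the claim is proved.

The ratios $R_j^\theta$ are close to 1. Given the past, their factors are independent, with mean 1 and variance

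$$
\frac{(y_i^\theta-y_i)^2}{1-y_i^2}=\frac{\sinh^2(2\theta J_{ij})}{\cosh^2(\phi_i-2\theta J_{ij}\sigma_j)}\le\sinh^2(2J_{ij}).
$$

Consequently

$$
\mathbb E[(R_j^\theta-1)^2\mid\text{past}]\le\prod_i\cosh^2(2J_{ij})-1\le C/d. \tag{10}
$$

Taking $f=\sigma_j$ in (8) shows that $\mathbb E\psi_j=u_k$ in block $k$, where $u=\partial_vm$. Put $s=\max_j{\rm sd}(\psi_j)$, so that $\|\psi_j\|_{L^2}\le|u|+s$. By (10), replacing $R$ by 1 and dropping the shifts $2\theta J_{ij}\sigma_j$ changes (9) by at most $Cd^{-1/2}(|u|+s)$ in $L^2$.

For active $i$, what remains is ${\rm sech}^2(\phi_i)\sum_jJ_{ij}\psi_j$. By the Lemma, the sum is within $Cd^{-1/2}s$ of the constant $(Wu)_k$ in $L^2$. Using (7) as well, we find

$$
\begin{aligned}
\big\|\psi_i'-{\rm sech}^2((Wm)_k)\,(Wu)_k\big\|_{L^2}&\le Cd^{-1/2}(|u|+s),&&i\ \text{active},\\
\|\psi_i'-\psi_i\|_{L^2}&\le Cd^{-1/2}(|u|+s),&&i\ \text{inactive}.
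\end{aligned}
$$

Hence $u'=DF_a(m)u$ up to this error, and $|u|+s$ grows by at most a constant factor per step. The standard deviation of $\psi_i$ is reset to at most this error when $i$ is active, and increases by at most this error when $i$ is inactive. Every spin is active once per sweep, so composing $2p$ steps gives (6) with $\epsilon=Cd^{-1/2}$.

Finally, $G$ depends continuously on the couplings in the $C^1$ norm. A small change of the couplings is therefore absorbed in $\epsilon$. ∎

We shall use (6) through a standard cone argument. Suppose that $u_n=(u_n^\parallel,u_n^\perp)$, with $u_n^\parallel$ a scalar, in linear coordinates that may depend on $n$ but are uniformly equivalent to the original ones. Put $e_n=|u_n^\perp|+s_n$, and suppose that

$$
|u_{n+1}^\parallel-\Lambda_nu_n^\parallel|\le\eta(|u_n^\parallel|+e_n),\qquad
e_{n+1}\le\tfrac12e_n+\eta(|u_n^\parallel|+e_n), \tag{11}
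$$

with $|\Lambda_n|\ge2$ and $\eta\le1/4$. If $e_0=0$ and $u_0^\parallel\ne0$, induction gives

$$
e_n\le|u_n^\parallel|,\qquad \big|u_{n+1}^\parallel/u_n^\parallel-\Lambda_n\big|\le2\eta. \tag{12}
$$

For any initial direction, $|u_n^\parallel|+e_n$ grows by at most a factor $|\Lambda_n|+2\eta$. Therefore

$$
\inf_n\log(|\Lambda_n|-2\eta)\le p\,\lambda(x)\le\sup_n\log(|\Lambda_n|+2\eta). \tag{13}
$$

***Competitive interactions; persistence of chaos.*** We can now answer the question of [3] for homogeneous communities.

**Theorem 1.** *Let each community be a single block, with $J^{(1,1)}J^{(2,2)}\ne0$. Let $\mu$ be an ergodic invariant measure of $F$ with entropy $h_\mu>0$ and largest Lyapunov exponent $\chi$. Then $\chi\ge h_\mu$. Given $\delta>0$, for all large $d$ and all sufficiently nearby couplings, there is a set $E\subset(-1,1)^2$ such that, on the Bethe lattice,*

$$
h(E)\ge h_\mu-\delta,\qquad|\lambda(x)-\chi|\le\delta\quad\text{for every }x\in E.
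$$

*In particular, at and near the couplings (3), one can take $h(E)>1/3$ and $\lambda>1/3$ on $E$.*

*Proof.* We may assume $\delta<h_\mu$. Both $F_1$ and $F_2$ are smooth embeddings of the plane. So $F$, restricted to a disc containing the square, extends to a diffeomorphism of the sphere. The support of $\mu$ is a compact subset of the open square. Ruelle's inequality [14] bounds the entropy by the sum of the positive exponents. Applied to $F$ and its inverse, it shows that the two exponents satisfy $\chi\ge h_\mu$ and $\chi_-\le-h_\mu$.

We use Katok's theorem [15] in the form proved in [16]. For an ergodic measure of a smooth surface diffeomorphism with exponents $\chi>0>\chi_-$ and positive entropy, it provides a compact invariant set $H$ such that:

- $H$ is arbitrarily close to the support of $\mu$;
- $h_{\rm top}(F|_H)>h_\mu-\delta/2$;
- $H$ carries continuous invariant transverse line fields $E^u,E^s$ and, for some $p$, $DF^p$ multiplies their lengths by factors within $e^{p(\chi\pm\delta/2)}$ and $e^{p(\chi_-\pm\delta/2)}$, respectively.

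Replace $p$ by a multiple so that these factors are at least 2 and at most $1/2$, respectively. Let $G=F^p$.

Take $z_0\in H$ and put $z_n=G^n(z_0)$. At $z_n$, use unit vectors along $E^u$ and $E^s$ as a basis. By compactness these bases are uniformly nondegenerate. In them $DG(z_n)={\rm diag}(\Lambda_n,\Lambda_n^-)$, with $|\Lambda_n|\ge2$ and $|\Lambda_n^-|\le1/2$.

Let $(\xi_n,\zeta_n)$ be the coordinates of $M_n-z_n$. Consider the initial conditions $\xi_0\in[-a,a]$, $\zeta_0=0$. As long as $|\xi_n|,|\zeta_n|\le a$, Eq. (5) and Taylor's formula give

$$
|\xi_{n+1}-\Lambda_n\xi_n|+|\zeta_{n+1}-\Lambda_n^-\zeta_n|\le C(a^2+\epsilon)\le a/2,
$$

provided we choose first $a$ and then $\epsilon$ small. Thus $|\zeta_{n+1}|\le a$, and the values $\xi_n=\pm a$ lead to values of $\xi_{n+1}$ on opposite sides of $[-a,a]$.

Each $\xi_n$ is continuous in $\xi_0$. The intermediate value theorem therefore gives nested closed intervals of $\xi_0$. On the $n$th interval the bounds $|\xi|,|\zeta|\le a$ hold up to time $n$, and $\xi_n$ covers $[-a,a]$. A point of the intersection gives an initial condition $x(z_0)$ with $|M_n-z_n|\le2a$ for all $n$. Let $E$ be the set of these points.

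Along each such trajectory, $DG(M_n)-DG(z_n)=O(a)$. Hence (6) implies (11) with $\eta=C(a+\epsilon)$. For small $a$ and $\epsilon$, Eq. (13) gives $|\lambda-\chi|\le\delta$.

Next choose $b>0$ such that the number of $3b$-separated orbits of $G|_H$ grows at a rate above $p(h_\mu-\delta)$. If $2a\le b$, the trajectories that follow these orbits are $b$-separated. So $h(E)\ge h_\mu-\delta$. All the choices are uniform in $z_0$.

At the couplings (3), Eq. (4) and the variational principle supply an ergodic $\mu$ with $h_\mu>1/3$. ∎

***Structured communities; robust chaos.*** The set $E$ may have zero area, so Theorem 1 allows typical trajectories to fall on a stable cycle. We now show that a suitable block structure excludes this on an open set. Symmetric threshold networks with block updates are known to simulate Boolean circuits [17]. The next result is a smooth, finite-temperature counterpart, based on approximation by ridge functions [18]. We take as reference couplings

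$$
\beta J^{(1,1)}=-1,\qquad\beta J^{(1,2)}=1,\qquad J^{(2,2)}=0. \tag{14}
$$

**Theorem 2.** *Let $Q\subset(-1,1)^r$ be compact, and let $g:\mathbb R^r\to(-1,1)^r$ be smooth, with $g(Q)\subset{\rm int}\,Q$. For every $\eta>0$ there are a block structure with $|K_1|=3r+3$, a splitting $m=(z,w)$ in which $z$ consists of $r$ block magnetizations of community 1, and a box $\mathcal B$ with nonempty interior, with the following property.*

*For all large $d$, all couplings near (14), and all $x\in Q\times\mathcal B$, the points $(z_n,w_n)=m_{3n}(x)$ remain in $Q\times\mathcal B$, and*

$$
|z_{n+1}-g(z_n)|\le\eta,
$$

$$
|\partial_vz_{n+1}-Dg(z_n)\partial_vz_n|+\hat e_{n+1}\le\eta\,(|\partial_vz_n|+\hat e_n). \tag{15}
$$

*Here $\hat e_n=|\partial_vw_n|+s_n$, with the components of $w$ measured in suitable fixed units.*

*Proof.* Functions such as $\tanh$ act on vectors componentwise. There are four steps.

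*Step 1: a gradient map that imitates $g$.* Use variables $\xi=(\xi^0,\xi^1,\xi^2,c)\in[-1,1]^{3r+1}$, where each $\xi^a$ has $r$ components and $c$ is a clock. Put $(c_0,c_1,c_2)=(0,\frac12,-\frac12)$, with indices taken modulo 3. Let $\gamma_0={\rm artanh}\circ g$. Let $\gamma_1=\gamma_2$ be smooth on $\mathbb R^r$ and equal to ${\rm artanh}$ near $Q$. Using cutoffs in $c$, choose a smooth $\Phi_0$ with

$$
\Phi_0=c\,{\rm artanh}(c_{a+1})+\xi^{a+1}\cdot\gamma_a(\xi^a)\qquad\text{for }|c-c_a|<1/5.
$$

For $z$ near $Q$ and $|c|<1/5$, three iterations of $T_0=\tanh\nabla\Phi_0$ give

$$
(z,\xi^1,\xi^2,c)\mapsto(*,g(z),0,c_1)\mapsto(0,0,g(z),c_2)\mapsto(g(z),0,0,0). \tag{16}
$$

The entry $*$ is the back-reaction forced by the gradient form. The next iteration ignores it.

*Step 2: couplings of the right signs.* Up to an additive constant, $\Phi_0$ can be approximated in $C^2$ on the cube by functions

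$$
\Phi_1=-\tfrac12\xi\cdot A\xi+\theta\cdot\xi+\sum_l\rho_l\log\cosh(b_l\cdot\xi+\tau_l), \tag{17}
$$

where $A$ is symmetric, $A$ and the $b_l$ have nonnegative entries, and $\rho_l>0$.

To see this, first approximate $\Phi_0$ by a polynomial. The powers $(b\cdot\xi)^q$ with $b\ge0$ span the forms of degree $q$, because a linear functional that annihilates them does so for all $b$, hence annihilates every monomial. Since the class (17) is closed under sums, it suffices to treat $P(b\cdot\xi)$, with $P$ a polynomial in one variable and $b\ge0$.

Choose $\kappa\ge0$ with $P''+\kappa>0$ on an interval containing the range of $b\cdot\xi$ in its interior. Convolve this function, restricted to that interval, with $(2\omega)^{-1}{\rm sech}^2(\cdot/\omega)$ for small $\omega$, and take a Riemann sum. This approximates $P''+\kappa$, uniformly on the range, by a positive combination of translates of ${\rm sech}^2(\cdot/\omega)$. Two integrations give (17), with $A=\kappa bb^T$.

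Thus $T_1=\tanh\nabla\Phi_1$ can be made arbitrarily $C^1$-close to $T_0$ on the cube.

*Step 3: removal of the external fields.* The model has no fields $\theta,\tau_l$. We generate them with two more variables $X_+$ and $X_-$, frozen near $+1$ and $-1$. Write $X=(\xi,X_+,X_-)$, denote positive and negative parts by superscripts $\pm$, and put

$$
\begin{aligned}
\Phi(X)={}&-\tfrac12\xi\cdot A\xi-(X_+\theta^-+X_-\theta^+)\cdot\xi\\
&+\sum_l\rho_l\log\cosh(b_l\cdot\xi+\tau_l^+X_++\tau_l^-X_-)\\
&+L(\log\cosh X_++\log\cosh X_-).
\end{aligned}
$$

Set $X_\pm=\pm(1-\omega'\zeta_\pm)$, with $\zeta\in[0,1]^2$. As $\omega'\to0$, the $\xi$-component of $\tanh\nabla\Phi$ tends to $T_1(\xi)$ in $C^1$, as a function of $(\xi,\zeta)$. This component does not depend on $L$.

Fix a small $\omega'\le1/2$. The field on $X_\pm$ is $L\tanh X_\pm$ plus a smooth function independent of $L$. So, as $L\to\infty$, the new values of $\zeta_\pm$ tend to zero in $C^1$. Hence $\tanh\nabla\Phi$ can be made arbitrarily $C^1$-close to $(\xi,\zeta)\mapsto(T_1(\xi),0)$.

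*Step 4: the network.* After enlarging $A$, $b$ and $\rho$, we can write

$$
\Phi=-\tfrac12X\cdot AX+\sum_l\rho_l\log\cosh(b_l\cdot X),
$$

still with nonnegative entries. Give community 1 a block of size 1 for each coordinate $k$ of $X$. Give community 2 a block of size $\rho_l$ for each term $l$. Put

$$
\nu_{kk'}=A_{kk'},\qquad\nu_{lk}=b_{lk},\qquad\nu_{kl}=\rho_lb_{lk},\qquad\nu_{ll'}=\rho_{l'}.
$$

These numbers satisfy the balance condition on the block sizes. With the couplings (14), and $Y$ the magnetizations of community 2,

$$
F(X,Y)=(\tanh\nabla\Phi(X),\ \tanh bX).
$$

This map does not depend on $Y$. Measuring $Y$ in large units therefore makes its second component $C^1$-small, without affecting the first.

Put $z=\xi^0$ and $w=(\xi^1,\xi^2,c,\zeta,Y)$. Define $\mathcal B$ by $|c|\le1/10$ and $\zeta\in[0,1]^2$, with no restriction on the other magnetizations. By (16), $F^3$ is as close as we wish to $(z,w)\mapsto(g(z),0)$ in $C^1(Q\times\mathcal B)$. This remains true after we perturb $A$, $b$ and $\rho$ to positive rationals, keeping $A$ symmetric.

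Now apply the Proposition with $p=3$ and $\epsilon$ small relative to the chosen units. Equation (5) puts $(z_{n+1},w_{n+1})$ close to $(g(z_n),0)$. This point lies in $Q\times\mathcal B$, since $g(Q)\subset{\rm int}\,Q$ and $\zeta_\pm\ge0$ holds automatically. Equation (6) gives (15). ∎

**Corollary.** *For every $\delta\in(0,1)$ there is a Bethe lattice, with nine blocks in community 1, on which*

$$
\big|\lambda(x)-\tfrac13\log2\big|\le\delta
$$

*for all couplings near (14) and all $x$ in a nonempty open set. Almost no trajectory starting in this set is asymptotically periodic.*

*Proof.* Take $r=2$ and identify $\mathbb R^2$ with $\mathbb C$. Let $Q=\{1/4\le|z|\le3/4\}$, and let $g(z)=z^2/(2|z|^2)$ near $Q$. This map doubles $\vartheta=\arg z$ and resets the radius to $1/2$.

Put $u_n^\parallel=\partial_v\vartheta_n$ and $u_n^\perp=(\partial_v|z_n|,\partial_vw_n)$. The polar frames at $z_{n+1}$ and $g(z_n)$ differ by $O(\eta)$. So (15) gives (11), with $\Lambda_n=2$ and $C\eta$ in place of $\eta$. For small $\eta$, Eq. (13) proves the first claim on the interior of $Q\times\mathcal B$.

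Now vary only $\vartheta_0$. By (12), ${\rm d}\vartheta_{n+1}/{\rm d}\vartheta_n\in[2-\delta,2+\delta]$. Consider the initial angles for which $\vartheta_0,\dots,\vartheta_n$ stay within $1/2$ radian of a prescribed sequence. By induction they form an interval, because the next angle varies on it by at most $3<2\pi-1$. Its length is at most $(2-\delta)^{-n}$.

An asymptotically periodic trajectory stays within $1/2$ radian of one of the countably many eventually periodic rational sequences. By Fubini's theorem, such trajectories have measure zero. ∎

This chaos is visible without resolving the blocks. For $n\ge1$, the total magnetization of community 1 after $3n$ sweeps is $(\cos\vartheta_n+\sin\vartheta_n)/18+O(\eta)$.

***Finite dimensions; absence of chaos.*** A large degree alone does not produce chaos. Consider now any graph, divided into finitely many blocks, with any couplings. Let $V(t)$ bound the number of agents within distance $t$ of any agent. Define $m_n$ by averaging the mean spins over each block, either in a finite volume or over a period of a periodic arrangement.

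**Theorem 3.** *For independent initial spins, every $x\in(-1,1)^K$ and every set $E$ of initial conditions,*

$$
\Big|\frac{\partial m_n}{\partial x_k}\Big|\le\sqrt{\frac{V(2n)}{1-x_k^2}},\qquad
N_E(n,\epsilon)\le\Big(1+\frac{\pi|K|\sqrt{V(2n)}}{\epsilon}\Big)^{|K|}. \tag{18}
$$

*Hence $\lambda\le0$ and $h=0$ whenever $V$ grows subexponentially. This includes finite-range interactions on lattices of any finite dimension.*

*Proof.* We use the argument behind the Cramér–Rao inequality. The mean of a spin after $n$ sweeps is $\mathbb Ef$, where $|f|\le1$ and $f$ depends on at most $V(2n)$ initial spins. Differentiating the product measure gives

$$
\frac{\partial\,\mathbb Ef}{\partial x_k}=\mathbb E\Big[f\sum_j\frac{\sigma_j-x_k}{1-x_k^2}\Big],
$$

where $j$ runs over those spins that lie in block $k$. The summands are independent and centered, with variance $(1-x_k^2)^{-1}$. The Cauchy–Schwarz inequality gives the first bound.

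In the variables $\arccos x_k\in[0,\pi]$, all partial derivatives up to sweep $n$ are therefore at most $\sqrt{V(2n)}$. Cover $[0,\pi]^K$ by cubes of side $\epsilon/(|K|\sqrt{V(2n)})$. Each cube contains at most one point of a separated set, which gives the second bound. ∎

In dimension $\Delta$ with range $R$, we have $V(2n)\le(4Rn+1)^\Delta$. Amplifying a small difference $\varepsilon$ in an interior initial condition to order one then takes at least of order $\varepsilon^{-2/\Delta}/R$ sweeps. In the Corollary, a difference $\varepsilon$ in the angle needs only of order $\log(1/\varepsilon)$ sweeps. Theorem 3 gives a rigorous form, for independent initial spins, of the expectation in [12]. It does not exclude periodic or quasiperiodic motion.

***Conclusions - considerations on finite networks.*** The Bethe lattice describes large sparse random networks. Take blocks of $\rho_kN$ agents, joined by independent uniformly random regular and biregular graphs of degrees $d\nu_{kl}$. For fixed $n$, with high probability all but $o(N)$ agents have a tree as their neighborhood of radius $2n$. Given the graph, spins more than $4n$ apart are independent after $n$ sweeps. The empirical block magnetizations therefore converge in probability to $m_n(x)$ as $N\to\infty$.

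The motion also lasts far beyond fixed times. With high probability, the nontrivial singular values of a random regular or biregular graph with degrees $a,b$ are at most $\sqrt{a-1}+\sqrt{b-1}+o(1)$ [19,20]. Then (7) holds for *every* configuration, with block averages in place of expectations. By Hoeffding's inequality, for large fixed $d$ the empirical magnetizations satisfy (5), except with probability $e^{-cN}$ per iteration. The invariance of $Q\times\mathcal B$ used only (5). A single realization of the network in the Corollary therefore keeps doubling its angle, up to an error $O(\eta)$ per iteration, for a time exponential in $N$.

In summary, the chaos of two interacting communities does not need full connectivity, directed links or non-monotonic agents. It persists at bounded degree, but with independent initial spins it requires neighborhoods that grow exponentially with distance. Two questions remain open. Our degree threshold is finite but not explicit, and we do not know the smallest degree that supports chaos. For homogeneous communities, we also do not know whether the chaotic initial conditions can have positive area.
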